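\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{proof}
\usepackage{hyperref}

\newcommand{\lam}{\texorpdfstring{\ensuremath{\lambda}}{lambda}}
\newcommand{\Lamo}{\Lambda^o}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\comb}[1]{\mathbf{#1}}
\newcommand{\Om}{\comb{\Omega}}
\newcommand{\Ogre}{\comb{\Xi}}
\newcommand{\Fix}{\comb{\Theta}}
\newcommand{\num}[1]{\comb{c}_{#1}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\redw}{\to_{\mathsf w}}
\newcommand{\reddw}{\twoheadrightarrow_{\mathsf w}}
\newcommand{\msto}{\twoheadrightarrow_\beta}
\newcommand{\conv}{{\Downarrow}}
\newcommand{\Lazy}{\mathcal{L}}
\newcommand{\Root}{\mathcal{R}}
\newcommand{\Stuck}{\mathcal{S}}
\newcommand{\Hst}{\mathcal{H}^*}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\slack}{\mathrm{slack}}
\newcommand{\extrule}{\textup{(\ae)}}
\def\bsub{\begin{enumerate}[(i)]}
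\def\esub{\end{enumerate}}

\begin{document}

\title{Trees and Normal Forms in the Lazy \lam-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The observational equivalences generated by head normal forms and by normal forms are equalities between B\"ohm trees, up to $\eta$-expansion. Problem~18 of the TLCA list asks for trees playing the same role for weak head normal forms, that is, for the lazy \lam-calculus.

We show that such trees exist, and that they cannot be effective. Two closed terms are equivalent exactly when their L\'evy--Longo trees have the same \emph{saturation}, obtained by $\eta$-expanding each node, independently of the others, as long as no test notices. On the other hand, the equivalence is $\Pi^0_2$-complete already on $\beta$-normal forms that differ by one $\eta$-step. Thus every representation assigning finite trees to normal forms computes $\mathbf{0}''$, and saturation has exactly this degree. The lower bound also holds for top normal forms. Its proof uses the restricted $\omega$-rule from the theory of addressing machines.
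\end{abstract}

\maketitle

\section*{Introduction}

Two \lam-terms are observationally equivalent when every context that produces a result from one of them also produces a result from the other. For the two classical notions of result, the quantification over contexts was eliminated in the seventies. When the results are the head normal forms, two terms are equivalent if and only if their B\"ohm trees agree up to possibly infinite $\eta$-expansions~\cite{Hyl76,Wad76}. When they are the normal forms, one allows finite $\eta$-expansions only~\cite{Hyl75}. In both cases the trees are obtained by evaluation, and on $\beta$-normal forms the equivalence is just $\beta\eta$-conversion.

Functional languages do not evaluate the body of an abstraction. Under call-by-name their results are the \emph{weak} head normal forms, and the corresponding equivalence is the theory $\Lazy$ of Abramsky's lazy \lam-calculus~\cite{Abr90,AO93}. Weak head evaluation also generates trees, due to L\'evy~\cite{Lev76} and Longo~\cite{Lon83}, but they make too many distinctions. Adding $\eta$-conversion, instead, identifies too much. Indeed (see~\cite{AO93,San94}),
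\[
\lam x.xx\ =_\Lazy\ \lam x.x(\lam z.xz),\qquad\text{whereas}\qquad \lam x.x\ \neq_\Lazy\ \lam xz.xz.
\]
Whether an $\eta$-expansion is visible depends on what surrounds it. Finding trees that represent $\Lazy$ is the question raised in Problem~18 of the TLCA list of open problems~\cite{TLCA}.

Our answer has two parts. First, we define the \emph{slack} of a node in a L\'evy--Longo tree as the number of $\eta$-expansions that this node, taken alone, can undergo without any test noticing. We prove that the slack is finite, and that expanding all nodes by their slack gives a canonical tree: two closed terms are equal in $\Lazy$ if and only if their canonical trees are identical. The slack is defined by tests, so this tree is not produced by evaluation.

Second, we prove that this defect cannot be repaired. The theory $\Lazy$ is $\Pi^0_2$-complete on pairs of closed $\beta$-normal forms related by a single $\eta$-step. This excludes every representation that assigns to normal forms finite trees computable in the limit, or uniformly computable infinite trees. Hence, if the problem is understood as asking for trees of the same nature as B\"ohm trees, its answer is negative.

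One of our tools comes from the work of Della Penna, Intrigila and Manzonetto on addressing machines~\cite{DIM22}. In order to obtain a \lam-model, they restrict the $\omega$-rule to machines that get stuck waiting for an input. They control this rule by feeding \emph{indeterminates} to a machine and following them with an underlined head reduction. We transfer the rule to \lam-terms, and justify it by a similar argument. The restricted rule splits an equation into its closed instances, and an indeterminate classifies the unknown argument of each instance. We arrange that only the identity needs further attention. A \emph{static} form of application, which resembles their way of combining two addresses without running anything, then hides, inside a normal form, an arbitrary computation that starts when the argument is the identity.

\paragraph{Contents.} Section~\ref{sec:pre} collects the known results that we use. In Section~\ref{sec:ext} we introduce the restricted rule and show how it validates certain $\eta$-expansions (Lemma~\ref{lem:guard}). Section~\ref{sec:trees} contains the tree representation (Theorem~\ref{thm:trees}). In Section~\ref{sec:undec} we prove the lower bound (Theorem~\ref{thm:hard}) and derive its consequences for trees and type systems. The bound applies to a whole class of theories, including the one generated by Berarducci's top normal forms~\cite{Ber96}.

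\paragraph{Related works.} The gap between $\Lazy$ and L\'evy--Longo trees has mostly been closed from the other side, by giving more power to the observer. Equality of these trees is the equivalence induced by the $\pi$-calculus~\cite{San94}, by multiplicities~\cite{BL96} and by parallel observers~\cite{DTU99}. A similar result for Berarducci trees is in~\cite{DSV03}. For the pure calculus, Abramsky~\cite{Abr90} characterized $\Lazy$ as applicative bisimilarity and Di Gianantonio~\cite{DiG01} gave a fully abstract game model. To our knowledge, neither a canonical tree for $\Lazy$ nor the undecidability of $\Lazy$ on normal forms was known. The latter plays a role similar to that of Loader's theorem for finitary PCF~\cite{Loa01}, although the proofs are unrelated. For the $\omega$-rule in connection with B\"ohm trees, see~\cite{IMP19}. Two of our tools are classical: B\"ohm's permutators~\cite[\S10.3]{Bare}, and the blocking of redexes by a variable that is later replaced by the identity (compare~\cite{BI94}).

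\section{Preliminaries}\label{sec:pre}

Our notation follows~\cite{Bare}. We write $\Lamo$ for the set of closed terms. A \emph{\lam-theory} is a congruence on \lam-terms containing $=_\beta$. In particular, it is closed under substitution.

\begin{nota}
We let $\comb I=\lam x.x$, $\comb K=\lam xy.x$, $\comb F=\lam xy.y$, $\Om=(\lam x.xx)(\lam x.xx)$ and $\pair{M,N}=\lam s.sMN$. The Church numerals are $\num n$, with successor $\comb{succ}$. Turing's fixed point combinator is denoted by $\Fix$, and $\Ogre=\Fix\comb K$. Thus $\Ogre=_\beta\lam z.\Ogre$.
\end{nota}

\subsection{Weak head reduction}

Every term can be written uniquely as $HM_1\cdots M_m$, where the \emph{head} $H$ is a variable or an abstraction. \emph{Weak head reduction} is given by
\[
(\lam x.P)QM_1\cdots M_m\ \redw\ P[Q/x]M_1\cdots M_m .
\]
It is deterministic, and preserved by substitution and by the addition of arguments. A step with $m=0$ is a \emph{root step}. The \emph{run} of a term is its maximal $\redw$-sequence. A finite run ends in a \emph{weak head normal form}, namely an abstraction or a term $xM_1\cdots M_m$.

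We freely use confluence and the following consequences of standardization. If $M$ is $\beta$-convertible to a weak head normal form, then its run ends in one of the same shape, with convertible components. If $M\msto AB$, then $M\reddw A'B'$ with $A'\msto A$ and $B'\msto B$.

\begin{defi}
A closed term $M$ is \emph{convergent}, in symbols $M\conv$, if its run is finite, and \emph{divergent} otherwise. A divergent term is \emph{mute} if its run contains infinitely many root steps, and \emph{inert} if it does not. The \emph{kind} of $M$ is the one among ``convergent'', ``inert'' and ``mute'' that applies to it.
\end{defi}

A closed \emph{top normal form} is an abstraction, or an application $AB$ with $A$ divergent. A closed term is not mute exactly when its run passes through a top normal form. By the facts above, this happens exactly when it is $\beta$-convertible to one. Therefore kinds are invariant under $=_\beta$.

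\begin{lem}\label{lem:basic}
Let $E\in\Lamo$.
\bsub
\item If $E\conv$, then $E=_\beta\lam z.Ez$.
\item If $E$ is divergent and $r\ge1$, then $EQ_1\cdots Q_r$ is inert for all closed $\vec Q$.
\item If an open term has an infinite run, then all its closed instances are divergent and have the same kind.
\esub
\end{lem}

\begin{proof}
(i) $E$ is convertible to an abstraction. (ii) The run takes place inside $E$. (iii) The run of an instance is the instance of the run, and it has its root steps at the same places.
\end{proof}

\subsection{Observational equivalences}

\begin{defi}
In the following, $C[\,]$ ranges over the contexts making $M$ and $N$ closed.\footnote{Allowing open results makes no difference, as one sees by substituting $\Ogre$ for the free variables.}
\bsub
\item $M=_\Lazy N$ if, for all $C[\,]$, we have $C[M]\conv\iff C[N]\conv$.
\item $M=_\Root N$ if, for all $C[\,]$, the term $C[M]$ is mute exactly when $C[N]$ is.
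\esub
\end{defi}

Both are \lam-theories. Two terms are equal in a \lam-theory if and only if their closures are, so it is enough to characterize $\Lazy$ on closed terms.

The \lam-theory $\Hst$ equates $M$ and $N$ when, for all contexts, $C[M]$ is solvable exactly when $C[N]$ is. We need the following part of its characterization.

\begin{thm}[\cite{Hyl76,Wad76}; see {\cite[\S16.2]{Bare}}]\label{thm:Hstar}
Let $M=_{\Hst}N$. Either both terms are unsolvable or, possibly after exchanging them, they have head normal forms
\begin{equation}\label{eq:hnf}
\lam x_1\dots x_n.yM_1\cdots M_m\qquad\text{and}\qquad\lam x_1\dots x_{n+k}.yN_1\cdots N_{m+k},
\end{equation}
where $x_{n+1},\dots,x_{n+k}$ do not occur in the first one. Setting $M_{m+j}=x_{n+j}$ for $1\le j\le k$, we have $M_i=_{\Hst}N_i$ for all $i\le m+k$.
\end{thm}

The \emph{order} of an unsolvable term is the supremum $n\le\infty$ of the numbers of leading abstractions in its reducts. It is not affected by substitution. If $U$ is a closed unsolvable of order $n$, then for all closed $Z_1,\dots,Z_j$ we have
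\begin{equation}\label{eq:order}
UZ_1\cdots Z_j\conv\iff j<n.
\end{equation}

\begin{rem}\label{rem:LinH}
We have $\Lazy\subseteq\Hst$. Otherwise $\Lazy$ would equate a solvable term with an unsolvable one, hence $\comb I$ with a closed unsolvable. This contradicts~\eqref{eq:order}, since $\comb{II}$ converges and $\comb I\Om$ does not.
\end{rem}

\subsection{L\'evy--Longo trees}

\emph{Trees} are generated coinductively by
\[
t\ ::=\ \bot\ \mid\ \lam x.t\ \mid\ y\,t_1\cdots t_m\qquad(m\ge 0).
\]
They are considered up to $\alpha$-conversion, and bound variables are named apart. An occurrence of a subtree $y\,t_1\cdots t_m$ is a \emph{node}, with \emph{head} $y$ and \emph{arity} $m$. The \emph{ancestors} of a node are the nodes lying strictly above it.

The \emph{L\'evy--Longo tree} $\LT(M)$ is $\bot$ if the run of $M$ is infinite, $\lam x.\LT(P)$ if the run ends in $\lam x.P$, and $y\,\LT(M_1)\cdots\LT(M_m)$ if it ends in $yM_1\cdots M_m$. This tree is invariant under $=_\beta$. The tree of an unsolvable term only depends on its order, and a $\beta$-normal form is its own tree.

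An \emph{approximant} of $t$ is a finite tree obtained from $t$ by replacing some subtrees with $\bot$. We regard it as a \lam-term by reading $\bot$ as $\Om$.

\begin{thm}[Approximation, \cite{Lev76}; see also \cite{Lon83,AO93}]\label{thm:approx}
For closed $M$ and $\vec Z$, we have $M\vec Z\conv$ if and only if $a\vec Z\conv$ for some approximant $a$ of $\LT(M)$.
\end{thm}

In particular, if $a$ is an approximant of a closed finite tree $a'$, then $a\vec Z\conv$ implies $a'\vec Z\conv$.

\section{Restricted Extensionality via Indeterminates}\label{sec:ext}

A convergent term stops at an abstraction because it has no argument to read. It corresponds to a stuck machine, so the rule of~\cite{DIM22} takes the following form.

\begin{defi}\label{def:S}\
\bsub
\item For closed $P$ and $Q$, consider the rule
\[
\infer[\extrule]{P=Q}{P\conv & Q\conv & \forall Z\in\Lamo\,.\,PZ=QZ}
\]
\item Let $\Stuck$ be the least \lam-theory that is closed under \extrule{} and equates any two closed divergent terms of the same kind.
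\esub
\end{defi}

An \emph{indeterminate} is a fresh variable $\xi$, used to mark the places where a closed term will be plugged in. The first item below is Abramsky's context lemma~\cite{Abr90}. We include its proof since the second item continues it.

\begin{lem}\label{lem:context}
Let $P,Q\in\Lamo$, and let $\vec Z$ range over finite, possibly empty, sequences of closed terms.
\bsub
\item If $P\vec Z\conv\iff Q\vec Z\conv$ for all $\vec Z$, then $P=_\Lazy Q$.
\item If $P\vec Z$ and $Q\vec Z$ have the same kind for all $\vec Z$, then also $P=_\Root Q$.
\esub
\end{lem}

\begin{proof}
As $P$ and $Q$ are closed, a context can be seen as a term $C$ with at most $\xi$ free. We write $C[P]$ for $C[P/\xi]$. Suppose that $C=\xi C_1\cdots C_m$, and let $C'=PC_1\cdots C_m$. Then $C'[P]=C[P]$, while $C'[Q]=P\vec Z$ and $C[Q]=Q\vec Z$ for $Z_i=C_i[Q]$. By the hypothesis we can replace $C$ with $C'$. Hence, at each stage of the inductions below, we may assume that the head of $C$ is an abstraction.

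(i) Assume that the run of $C[P]$ ends after $\ell$ steps. We prove $C[Q]\conv$ by induction on $\ell$. If $\ell=0$, then $C$ is an abstraction, and so is $C[Q]$. If $\ell>0$, then $C\redw C''$ for some $C''$. Thus $C[P]\redw C''[P]$ and $C[Q]\redw C''[Q]$, and the induction hypothesis applies to $C''$. The converse is symmetric.

(ii) Assume that the run of $C[P]$ reaches a top normal form after $\ell$ steps. We prove that $C[Q]$ is not mute. The case $\ell>0$ is as above. If $\ell=0$, then either $C$ is an abstraction, or $C=C_1C_2$ with $C_1[P]$ divergent. In the latter case $C_1[Q]$ is divergent by~(i). In both cases $C[Q]$ is a top normal form. Again, the converse is symmetric.
\end{proof}

\begin{prop}\label{prop:sound}
$\Stuck\subseteq\Lazy\cap\Root$.
\end{prop}

\begin{proof}
Closed terms that are equal in $\Lazy\cap\Root$ have the same kind. So the premises of \extrule{} in this theory give the hypothesis of Lemma~\ref{lem:context}(ii), and $\Lazy\cap\Root$ is closed under \extrule. By Lemma~\ref{lem:basic}(ii), that hypothesis also holds for two divergent terms of the same kind.
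\end{proof}

The next lemma says that an $\eta$-expansion placed between two occurrences of a closed term $X$ is invisible, unless $X$ is the identity.

\begin{lem}\label{lem:guard}
Let $X,D\in\Lamo$ and $E=XD$. If $X\neq_\beta\comb I$, then $XE=_\Stuck X(\lam z.Ez)$.
\end{lem}

\begin{proof}
If $E\conv$ we conclude by Lemma~\ref{lem:basic}(i). Assume that $E$ is divergent, and consider the run of $X\xi$.

Case 1: it ends in an abstraction. Substituting $D$ for $\xi$ gives $E\conv$, so this case is impossible.

Case 2: it is infinite. By Lemma~\ref{lem:basic}(iii), the terms $XE$ and $X(\lam z.Ez)$ are divergent and have the same kind.

Case 3: it ends in $\xi Q_1\cdots Q_r$ with $r\ge1$. Then both $XE$ and $X(\lam z.Ez)$ reduce to $E$ applied to $r$ closed arguments. They are both inert by Lemma~\ref{lem:basic}(ii).

Case 4: it ends in $\xi$. Then $X\conv$, since otherwise the run of $X\xi$ would be infinite. Therefore $X=_\beta\lam\xi.X\xi=_\beta\comb I$, against the hypothesis.
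\end{proof}

\begin{exas}\label{ex:eq}\
\bsub
\item We have $\lam x.xx=_\Stuck\lam x.x(\lam z.xz)$. Indeed, the terms $XX$ and $X(\lam z.Xz)$ are $\beta$-convertible when $X\conv$ and both inert otherwise, so \extrule{} applies.
\item Consider the terms
\[
L=\lam x.x(x(x\Om)),\qquad L_1=\lam x.x(\lam z.x(x\Om)z),\qquad L_2=\lam x.x(x(\lam z.x\Om z)).
\]
If $X\neq_\beta\comb I$, Lemma~\ref{lem:guard} gives $L_1X=_\Stuck LX=_\Stuck L_2X$. Moreover $L_1\comb I=_\beta\lam z.\Om z=_\beta L_2\comb I$. Hence $L_1=_\Stuck L_2$ by \extrule. However $L\neq_\Lazy L_1$, because $L\comb I$ diverges.
\esub
\end{exas}

The second example shows that the common $\eta$-reduct of two equivalent terms need not be equivalent to them. For this reason we look for canonical trees among the $\eta$-\emph{expansions}.

\section{Canonical Trees via Saturation}\label{sec:trees}

\subsection{Flat expansions}

\begin{defi}
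Let $t$ be a closed tree.
\bsub
\item We write $|t|$ for the set of all sequences $\vec Z$ of closed terms such that $a\vec Z\conv$ for some approximant $a$ of $t$. These are the \emph{tests passed} by $t$.
\item Let $r$ be a function from the nodes of $t$ to $\nat$. The \emph{flat expansion} $t^r$ is obtained by simultaneously turning every node $\nu=y\,t_1\cdots t_m$ into
\[
\lam z_1\dots z_{r(\nu)}.\,y\,t_1\cdots t_m\,z_1\cdots z_{r(\nu)},
\]
where the $z_i$ are fresh. The new leaves $z_i$ are not expanded.
\item We write $t^{\nu:j}$ for the flat expansion by the function with value $j$ at $\nu$ and $0$ elsewhere. The pointwise maximum of $r$ and $s$ is denoted by $r\vee s$.
\esub
\end{defi}

The nodes of $t^r$ are the nodes of $t$ together with the new leaves. By Theorem~\ref{thm:approx} and Lemma~\ref{lem:context}(i), for closed terms we have
\begin{equation}\label{eq:tests}
M=_\Lazy N\iff|\LT(M)|=|\LT(N)|.
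\end{equation}

We first show that expansions at different nodes never cooperate to pass a test. The argument is an underlined reduction with one indeterminate for each node.

\begin{lem}\label{lem:join}
For every closed tree $t$ and all $r,s$, we have $|t^{r\vee s}|=|t^r|\cup|t^s|$.
\end{lem}

\begin{proof}
For any $q$, if $a$ is an approximant of $t$ then $a^q$ is an approximant of $t^q$, and every approximant of $t^q$ lies below one of these. So $\vec Z\in|t^q|$ if and only if $a^q\vec Z\conv$ for some approximant $a$ of $t$. It is therefore enough to prove, for fixed $a$ and $\vec Z$, that
\begin{equation}\label{eq:join}
a^{r\vee s}\vec Z\conv\iff a^r\vec Z\conv\ \text{ or }\ a^s\vec Z\conv.
\end{equation}
Take an indeterminate $\xi_\nu$ for each node $\nu$ of $a$. Let $W_0$ be obtained from $a\vec Z$ by replacing each such node $y\,\vec t$ with $\xi_\nu(y\,\vec t\,)$. Define
\[
\comb{1}_j=\lam fz_1\dots z_j.fz_1\cdots z_j,
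\]
and write $W[q]$ for the result of substituting $\comb 1_{q(\nu)}$ for each $\xi_\nu$ in a term $W$. Then $W_0[q]=_\beta a^q\vec Z$.

Let $u=r\vee s$. We reduce $W_0$ using $\redw$ together with the rule
\[
\xi_\nu\,A\,S_1\cdots S_j\ \to\ A\,S_1\cdots S_j\qquad\text{if }j\ge u(\nu).
\]
For every $q\le u$, a step from $W$ to $W'$ gives a non-empty reduction $W[q]\reddw W'[q]$. There are three possibilities.
\begin{itemize}
\item The reduction is infinite. Then $W_0[u]$, $W_0[r]$ and $W_0[s]$ all diverge.
\item It stops at an abstraction. Then they all converge.
\item It stops at some $\xi_\nu$ applied to at most $u(\nu)$ arguments. As $\comb 1_{u(\nu)}$ has $u(\nu)+1$ leading abstractions, $W_0[q]$ converges for every $q\le u$ with $q(\nu)=u(\nu)$. This holds for $u$ and for at least one of $r,s$.
\end{itemize}
In each case~\eqref{eq:join} is true.
\end{proof}

\begin{prop}\label{prop:additive}
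For every closed tree $t$ and every $r$, we have
\[
|t^r|=|t|\cup\bigcup_\nu|t^{\nu:r(\nu)}|.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:join} the set $|t^r|$ is monotone in $r$, which gives the inclusion $\supseteq$. Conversely, let $a^r\vec Z\conv$ for an approximant $a$ of $t$. Let $r'$ agree with $r$ on the nodes of $a$ and vanish elsewhere. Then $\vec Z\in|t^{r'}|$. Since $r'$ has finite support, we conclude by finitely many applications of Lemma~\ref{lem:join}.
\end{proof}

\subsection{Comparing equivalent terms}

We now prove that equivalent terms only differ by flat expansions. We descend along their trees by means of the permutators
\[
\comb P_p=\lam a_1\dots a_pb.\,ba_1\cdots a_p,
\]
keeping track of the variables that have been used up on the way.

\begin{defi}
Let $V$ be a finite set of variables and $d\in\nat$. We denote by $\sigma_{V,p}$ the substitution of $\comb P_p$ for all variables in $V$. We write $M\sim_{V,d}N$ if $M=_{\Hst}N$ and $M\sigma_{V,p}=_\Lazy N\sigma_{V,p}$ for all $p\ge d$.
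\end{defi}

By Remark~\ref{rem:LinH}, $M=_\Lazy N$ entails $M\sim_{\emptyset,0}N$.

\begin{lem}\label{lem:descent}
Let $M\sim_{V,d}N$.
\bsub
\item If $M$ and $N$ are unsolvable, then $\LT(M)=\LT(N)$.
\item Suppose that they have the head normal forms~\eqref{eq:hnf}, with the $x_i$ chosen outside $V$. Let $V'=V\cup\{y\}$ and $d'=\max(d,m+k)$. Then $M_i\sim_{V',d'}N_i$ for all $i\le m+k$.
\item If $M$ is a variable $x\notin V$, then $N=_\beta x$.
\esub
\end{lem}

\begin{proof}
(i) Some closed instances of $M$ and $N$ are equal in $\Lazy$. By~\eqref{eq:order} these instances have the same order, hence so do $M$ and $N$.

(ii) We have $M_i=_{\Hst}N_i$ by Theorem~\ref{thm:Hstar}. Let $p\ge d'$. Apply both sides of $M\sigma_{V,p}=_\Lazy N\sigma_{V,p}$ to $x_1,\dots,x_{n+k}$ and then, if $y\notin V$, substitute $\comb P_p$ for $y$. Writing $\sigma'$ for $\sigma_{V',p}$, we obtain
\[
\comb P_p(M_1\sigma')\cdots(M_{m+k}\sigma')\ =_\Lazy\ \comb P_p(N_1\sigma')\cdots(N_{m+k}\sigma').
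\]
Now apply both sides to $p-m-k$ copies of $\comb I$, followed by $\lam a_1\dots a_p.a_i$. This gives $M_i\sigma'=_\Lazy N_i\sigma'$.

(iii) By Theorem~\ref{thm:Hstar}, $N$ has a head normal form $\lam w_1\dots w_k.xN_1\cdots N_k$. In the equation $x=_\Lazy N\sigma_{V,d}$, substitute $\Om$ for all free variables. If $k>0$, this equates $\Om$ with a convergent term. Hence $k=0$.
\end{proof}

\begin{prop}\label{prop:base}
If $M,N\in\Lamo$ and $M=_\Lazy N$, then there are a closed tree $v$ and functions $r,s$ such that $\LT(M)=v^r$ and $\LT(N)=v^s$.
\end{prop}

\begin{proof}
We define $v,r,s$ by corecursion for all pairs, possibly open, satisfying $M\sim_{V,d}N$ for some $V$ and $d$. If the two terms are unsolvable, we take for $v$ their common tree, which has no nodes.

Otherwise, up to symmetry, they have the head normal forms~\eqref{eq:hnf}. By Lemma~\ref{lem:descent}(ii), the construction applies to the pairs $(M_i,N_i)$ with $i\le m$, and produces trees $v_i$. We set
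\[
v=\lam x_1\dots x_n.y\,v_1\cdots v_m,
\]
and give $r$ the value $0$ and $s$ the value $k$ at its top node.

For $1\le j\le k$ we have $x_{n+j}\sim_{V',d'}N_{m+j}$ and $x_{n+j}\notin V'$. Thus $N_{m+j}=_\beta x_{n+j}$ by Lemma~\ref{lem:descent}(iii). Moreover $x_{n+j}$ does not occur in any $v_i$, since every variable free in $v_i$ is free in $M_i$. So the top node of $\LT(N)$ is the $k$-fold flat expansion of that of $v$. The two equalities follow by coinduction.
\end{proof}

The same descent bounds the number of invisible expansions at a node.

\begin{lem}\label{lem:bound}
Let $M\in\Lamo$ and $t=\LT(M)$. Let $\nu$ be a node of $t$ with head $y$, and let $d$ be the greatest arity among $\nu$ and its ancestors. Assume that $|t^{\nu:j}|=|t|$.
\bsub
\item If $y$ is not the head of an ancestor of $\nu$, then $j=0$.
\item In any case, $j\le d+1$.
\esub
\end{lem}

\begin{proof}
Reduce $M$ to a term $C[yT_1\cdots T_m]$ in which the path leading to $\nu$ is fully evaluated and the displayed subterm corresponds to $\nu$. Let
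\[
M'=C[\lam z_1\dots z_j.y\vec T\vec z\,].
\]
Then $\LT(M')=t^{\nu:j}$, so $M=_\Lazy M'$ by~\eqref{eq:tests}.

Let $V$ be the set of heads of the ancestors of $\nu$. We apply Lemma~\ref{lem:descent}(ii) at each ancestor, always with $k=0$, and obtain $\lam\vec x.y\vec T\sim_{V,d}\lam\vec x\vec z.y\vec T\vec z$. Here $\vec x$ lists the abstractions immediately above $\nu$, which are not in $V$. Applying both sides to $\vec x$, we get
\begin{equation}\label{eq:atnode}
(y\vec T)\sigma_{V,d}\ =_\Lazy\ (\lam z_1\dots z_j.y\vec T\vec z\,)\sigma_{V,d}.
\end{equation}

(i) Here $y\notin V$. Substitute $\Om$ for all free variables in~\eqref{eq:atnode}. The left-hand side diverges, so the right-hand side cannot be an abstraction.

(ii) By~(i) we can assume $y\in V$. Close~\eqref{eq:atnode} by any substitution, and apply both sides to $d+1-m$ copies of $\Om$. On the left, $\comb P_d$ receives $d+1$ arguments and calls the last one, so the term diverges. On the right, the term converges if $j>d+1-m$. Therefore $j\le d+1-m$.
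\end{proof}

\subsection{The representation theorem}

\begin{defi}
Let $M\in\Lamo$ and $t=\LT(M)$. The \emph{slack} of a node $\nu$ of $t$ is
\[
\slack_t(\nu)=\max\{\,j\in\nat\ :\ |t^{\nu:j}|=|t|\,\}.
\]
The \emph{saturated tree} of $M$ is $\Sat(M)=t^{\slack_t}$.
\end{defi}

The maximum exists by Lemma~\ref{lem:bound}(ii). In particular, the saturated tree of a normal form is finite.

\begin{thm}\label{thm:trees}
For all $M,N\in\Lamo$, we have $M=_\Lazy N$ if and only if $\Sat(M)=\Sat(N)$.
\end{thm}

\begin{proof}
$(\Leftarrow)$ Proposition~\ref{prop:additive} gives $|\Sat(M)|=|\LT(M)|$ and $|\Sat(N)|=|\LT(N)|$. We conclude by~\eqref{eq:tests}.

$(\Rightarrow)$ Let $t=\LT(M)$ and $O=|t|=|\LT(N)|$. By Proposition~\ref{prop:base}, we can write $t=v^r$ and $\LT(N)=v^s$. For each node $\nu$ of $v$, define
\[
q(\nu)=\sup\{\,i\in\nat\ :\ |v^{\nu:i}|\subseteq O\,\}.
\]
The set on the right is downward closed and contains $r(\nu)$, by Lemma~\ref{lem:join}. We now compute the slack of every node of $t$.

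Let $\nu$ be a node coming from $v$. The tree $t^{\nu:j}$ is the flat expansion of $v$ by the function obtained from $r$ by raising its value at $\nu$ to $r(\nu)+j$. Lemma~\ref{lem:join} yields
\[
|t^{\nu:j}|=O\cup|v^{\nu:r(\nu)+j}|.
\]
It follows that $q(\nu)$ is finite and that $\slack_t(\nu)=q(\nu)-r(\nu)$.

Every other node of $t$ is a leaf added by the expansion. Its head occurs nowhere else, so its slack is $0$ by Lemma~\ref{lem:bound}(i).

Summing up, $\Sat(M)=v^q$. The function $q$ only depends on $v$ and $O$, so the same argument gives $\Sat(N)=v^q$.
\end{proof}

\begin{exas}\
\bsub
\item If no two nodes on the same branch of $\LT(M)$ have the same head, then $\Sat(M)=\LT(M)$ by Lemma~\ref{lem:bound}(i). On such terms, $\Lazy$ is the equality of L\'evy--Longo trees.
\item We have $\Sat(\lam x.xx)=\lam x.x(\lam z.xz)$. The top node has slack $0$. The leaf tolerates one expansion by Example~\ref{ex:eq}(i), while two expansions are detected by the test $\comb I,\Om$.
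\esub
\end{exas}

\section{Undecidability via Static Application}\label{sec:undec}

Theorem~\ref{thm:trees} reduces equivalence to independent questions about single nodes. One may hope to answer these by inspecting the tree, at least when it is finite. We now show that this is impossible.

\subsection{Hiding a computation in a normal form}

\begin{defi}
Let $G$ be a term and $x$ a variable not occurring in it. The \emph{static form} $G^x$ is defined by induction:
\[
w^x=w,\qquad(\lam w.P)^x=\lam w.P^x,\qquad(PQ)^x=x\,P^x\,Q^x.
\]
\end{defi}

\begin{lem}\label{lem:static}
The term $G^x$ is a $\beta$-normal form, and $G^x[\comb I/x]\msto G$.
\end{lem}

\begin{proof}
Both claims follow by induction on $G$. For the first one, notice that every application in $G^x$ has head $x$.
\end{proof}

Let $\varphi_e$ be the $e$-th partial recursive function. Fix a closed term $\comb T$ such that $\comb T\num e\num n\num i=_\beta\comb K$ if $\varphi_e(n)$ halts within $i$ steps, and $\comb T\num e\num n\num i=_\beta\comb F$ otherwise.

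\begin{defi}\label{def:terms}
For $e\in\nat$, define:
\[
\begin{array}{lcl}
H_e&=&\lam nk.\,\Fix\bigl(\lam hi.\,\comb T\,\num e\,n\,i\,k\,(h(\comb{succ}\,i))\bigr)\,\num0,\\[2pt]
A&=&\Fix(\lam a.\pair{\comb I,a}),\\[2pt]
B_e&=&\Fix\bigl(\lam bn.\pair{H_e\,n,\ b(\comb{succ}\,n)}\bigr)\,\num0,\\[6pt]
E_e&=&x\,(y\,B_e^x\,\Ogre^x),\\[2pt]
M_e&=&\lam xy.\,y\,A^x\,(x\,E_e),\\[2pt]
N_e&=&\lam xy.\,y\,A^x\,(x\,(\lam z.E_e\,z)).
\end{array}
\]
\end{defi}

By Lemma~\ref{lem:static}, $M_e$ and $N_e$ are closed $\beta$-normal forms. They are computable from $e$, and $N_e\to_\eta M_e$ in one step.

The term $A$ is the constant stream of identities, and $B_e$ is the stream whose $n$-th entry is $H_e\num n$. Let $\pi_n=\lam s.s\,\comb F\cdots\comb F\,\comb K$, with $n$ copies of $\comb F$. Then $\pi_nA=_\beta\comb I$ and $\pi_nB_e=_\beta H_e\num n$.

\begin{lem}\label{lem:search}\
\bsub
\item If $\varphi_e$ is total, then $A=_\Lazy B_e$.
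\item If $\varphi_e(n)$ is undefined, then $H_e\num n\Ogre$ is mute.
\esub
\end{lem}

\begin{proof}
(i) For every $n$, the search performed by $H_e\num n$ succeeds and returns $k$, whence $H_e\num n=_\beta\comb I$. So $\LT(B_e)=\LT(A)$, and~\eqref{eq:tests} applies.

(ii) Let $G=\Fix(\lam hi.\,\comb T\num e\num n\,i\,\Ogre\,(h(\comb{succ}\,i)))$, so that $H_e\num n\Ogre\reddw G\num0$. For every closed $S$ convertible to a numeral, we have
\[
GS\ \reddw\ (\comb T\num e\num n\,S\,\Ogre)\,(G(\comb{succ}\,S)).
\]
The term in function position is convertible to $\comb F\Ogre=_\beta\comb I$. Hence its run ends in some $\lam w.R$ with $R\reddw w$. After a root step, the run of $GS$ therefore reaches $G(\comb{succ}\,S)$. This happens infinitely many times.
\end{proof}

\begin{thm}\label{thm:hard}
Let $e\in\nat$.
\bsub
\item If $\varphi_e$ is total, then $M_e=_\Stuck N_e$.
\item Otherwise, there are $X,Y\in\Lamo$ such that $M_eXY$ is mute and $N_eXY$ is convergent.
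\esub
\end{thm}

\begin{proof}
Given $X,Y\in\Lamo$, let $A'=A^x[X/x]$ and $E=E_e[X/x,Y/y]$. Notice that $E$ has the form $XD$ with $D$ closed. We have
\begin{equation}\label{eq:inst}
M_eXY=_\beta YA'(XE),\qquad N_eXY=_\beta YA'(X(\lam z.Ez)).
\end{equation}
When $X=_\beta\comb I$, Lemma~\ref{lem:static} turns this into
\begin{equation}\label{eq:instI}
M_eXY=_\beta YAE,\qquad N_eXY=_\beta YA(\lam z.Ez),\qquad E=_\beta YB_e\Ogre.
\end{equation}

(i) The terms $M_e$, $N_e$, $M_eX$ and $N_eX$ are convergent. Using \extrule{} first on the second argument and then on the first one, it suffices to prove $M_eXY=_\Stuck N_eXY$ for all closed $X,Y$.

Case $X\neq_\beta\comb I$. This follows from~\eqref{eq:inst} and Lemma~\ref{lem:guard}.

Case $X=_\beta\comb I$ and $E\conv$. The two terms are $\beta$-convertible by Lemma~\ref{lem:basic}(i).

Case $X=_\beta\comb I$ and $E$ divergent. By~\eqref{eq:instI} and Lemma~\ref{lem:search}(i), the term $YA\Ogre$ is divergent as well. Consider the run of $YA\xi$. If it ended in an abstraction, then $YA\Ogre$ would converge. The same would hold if it ended in $\xi\vec Q$, because $\Ogre$ converges on any sequence of arguments. So this run is infinite. By Lemma~\ref{lem:basic}(iii), the terms $YAE$ and $YA(\lam z.Ez)$ are divergent and have the same kind. Hence they are equal in $\Stuck$.

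(ii) Choose $n$ such that $\varphi_e(n)$ is undefined, and take $X=\comb I$ and $Y=\pi_n$. Since $YA=_\beta\comb I$, from~\eqref{eq:instI} we obtain
\[
M_eXY=_\beta E=_\beta H_e\num n\Ogre,\qquad N_eXY=_\beta\lam z.Ez.
\]
The former is mute by Lemma~\ref{lem:search}(ii), and the latter is convergent.
\end{proof}

\subsection{Consequences}

Recall that $\{e:\varphi_e\text{ is total}\}$ is $\Pi^0_2$-complete, and has Turing degree $\mathbf 0''$.

\begin{cor}\label{cor:complete}
Let $\mathcal T\supseteq\Stuck$ be a \lam-theory that equates no mute term with a convergent one. Then equality in $\mathcal T$ is $\Pi^0_2$-hard on the pairs of closed $\beta$-normal forms related by one $\eta$-step. This applies to $\Root$ and to $\Lazy$. For $\Lazy$, the problem is $\Pi^0_2$-complete.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:hard}, we have $M_e=_{\mathcal T}N_e$ if and only if $\varphi_e$ is total. The theories $\Lazy$ and $\Root$ satisfy the hypotheses by their definition and Proposition~\ref{prop:sound}. Finally, $\Lazy$ is $\Pi^0_2$ because convergence is $\Sigma^0_1$.
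\end{proof}

The restriction in \extrule{} is essential here. Under the full $\omega$-rule, $\eta$-conversion is derivable and all these pairs become equal.

In the next statement trees are arbitrary, with positions and labels coded by natural numbers.

\begin{cor}\label{cor:notrees}
Let $\mathcal T$ be $\Lazy$ or $\Root$. Let $\tau$ map closed $\beta$-normal forms to trees, in such a way that $\tau(M)=\tau(N)$ if and only if $M=_{\mathcal T}N$.
\bsub
\item If all trees $\tau(M)$ are finite, then $\tau$ computes $\mathbf 0''$. In particular, $\tau$ is neither computable nor the pointwise limit of a computable sequence of maps.
\item No algorithm, given $M$ and a position, always returns the label of $\tau(M)$ at that position or reports that there is none.
\item For $\mathcal T=\Lazy$ the bound in \textup{(i)} is attained: the restriction of $\Sat$ to normal forms has degree exactly $\mathbf 0''$.
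\esub
\end{cor}

\begin{proof}
(i) Comparing $\tau(M_e)$ with $\tau(N_e)$ decides whether $\varphi_e$ is total. A pointwise limit of a computable sequence has degree at most $\mathbf 0'$.

(ii) Such an algorithm would make the equality $\tau(M)=\tau(N)$ a $\Pi^0_1$ relation, against Corollary~\ref{cor:complete}.

(iii) The lower bound follows from~(i) and Theorem~\ref{thm:trees}. For the upper bound, a normal form has finitely many nodes, and Lemma~\ref{lem:bound} gives a computable bound on their slack. Each candidate value is checked by one equality in $\Lazy$, which is a $\Pi^0_2$ question.
\end{proof}

The argument for~(ii) also limits the logical descriptions of these theories.

\begin{cor}
Consider a type assignment system whose types form a decidable set, and in which it is decidable whether a closed $\beta$-normal form has a given type. Then the relation ``having the same types'' is neither $\Lazy$ nor $\Root$, even on closed $\beta$-normal forms.
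\end{cor}

\begin{proof}
On closed $\beta$-normal forms this relation is $\Pi^0_1$. Apply Corollary~\ref{cor:complete}.
\end{proof}

\section{Conclusions and Further Works}\label{sec:conclusions}

We have represented the lazy observational equivalence by canonical trees. Equivalent terms only differ by flat $\eta$-expansions, the number of invisible expansions at each node is finite, and different nodes can be treated independently. What remains is to determine the slack of one node. Already for a normal form, this is as hard as deciding totality of a recursive function. So the side condition in the definition of saturation cannot be replaced by a syntactic one, and no other choice of finite trees has a lower degree.

For top normal forms we have only proved the negative result. Our construction of canonical trees does not transfer as it stands, because infinitely many expansions can create infinitely many root steps. For instance, $\Fix\,\comb I\,\comb I$ is inert while $\Fix\,(\lam fz.fz)\,\comb I$ is mute. We also do not know whether $\Root$, which is $\Pi^0_3$, remains $\Pi^0_3$-hard on normal forms.

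A last question concerns the strength of the restricted rule. In~\cite{IMP19} it is proved that B\"ohm tree equality, closed under the $\omega$-rule, gives exactly the equivalence generated by normal forms. By Proposition~\ref{prop:sound} and the argument in its proof, the closure of L\'evy--Longo tree equality under \extrule{} contains $\Stuck$ and is contained in $\Lazy$. We leave open whether it is all of $\Lazy$.

\end{document}
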